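\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathbb M}
\newcommand{\V}{\mathbb V}
\newcommand{\PP}{\mathbb P}
\newcommand{\qg}{\mathbb Q\Gamma}
\newcommand{\kb}{\overline K}
\newcommand{\ob}{\overline{\mathcal O}}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\ty}{\mathbf t}
\newcommand{\tame}{^{\mathrm{tame}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}

\title[Closed points and MacLane spaces]{Closed points over henselian fields and MacLane spaces in several variables}
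\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{closed point, defect, graded algebra of a valuation, henselian field, inductive valuation, MacLane space, Okutsu equivalence}

\begin{document}

\begin{abstract}
For a henselian valued field $(K,v)$ and any $n\ge1$, we define an Okutsu equivalence relation on the maximal ideals of $K[x_1,\dots,x_n]$, and we parameterize its classes by a MacLane space built from valuations on this ring. No condition is imposed on the rank, the characteristic or the defect. The defectless classes are those attached to inductive valuations. The parameterization extends to zero-dimensional radical ideals.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(K,v)$ be a henselian valued field, and extend $v$ to an algebraic closure $\kb$. For $v$ discrete of rank one, MacLane \cite{ML} and Okutsu \cite{Ok} studied irreducible polynomials in one variable through their approximations of lower degree. Vaqui\'e carried MacLane's methods over to arbitrary valuations and related them to the defect \cite{Vaq,Vaq2}.

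Two irreducible polynomials of the same degree are \emph{Okutsu equivalent} if they are closer to each other than to any polynomial of lower degree. Moraes de Oliveira and Nart proved that the classes of defectless polynomials of degree greater than one correspond to the points of a \emph{MacLane space} \cite[Thm.~5.14]{MN}. Such a point is an inductive valuation together with a strong maximal ideal in the degree-zero part of its graded algebra. The discrete rank-one case had been treated in \cite{FGMN}. Alberich-Carrami\~nana, Gu\`ardia, Nart and Ro\'e later covered all irreducible polynomials, over any valued field, by adding points attached to limit augmentations \cite[Thm.~2.2]{AGNR}. These theorems concern one variable, and therefore only simple extensions of $K$.

In this paper, we obtain the parameterization in any number of variables. Let $\PP$ be the set of maximal ideals of $K[x]=K[x_1,\dots,x_n]$, that is, of closed points of affine space. For $F\in\PP$, let $Z(F)\subset\kb^n$ be its set of zeros and $\deg(F)=\dim_KK[x]/F$. With $v(z)=\min_iv(z_i)$ on $\kb^n$, put
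$$
u(F,G)=\max\{v(\theta-\omega)\mid\theta\in Z(F),\ \omega\in Z(G)\}.
$$
For $F,G\in\PP$ of the same degree, we define
$$
F\approx G\ \iff\ u(F,G)>u(F,E)\ \mbox{ for all }E\in\PP\mbox{ with }\deg(E)<\deg(F).
$$
For $n=1$, this is the Okutsu equivalence.

The main result is a canonical bijection between the classes of degree greater than one and a space $\M$ of \emph{strong types}, defined in terms of valuations on $K[x]$ (Theorem~\ref{main}). The defectless classes correspond to the pairs $(\mu,\LL)$, where $\mu$ is an inductive valuation and $\LL$ is a non-rational maximal homogeneous ideal of its graded algebra. Each class is itself parameterized by a product of $n$ modules over the valuation ring of $K[x]/F$. For $n=1$ we recover \cite[Thm.~5.14]{MN} and the henselian case of \cite[Thm.~2.2]{AGNR}.

The difficulty lies in the following statement (Theorem~\ref{minimax}). \emph{The least degree of a point in a ball $B\subset\kb^n$ is the largest dimension of a subspace of $K[x]$ whose non-zero elements have no zeros in $B$.} In one variable this is obvious: if $m$ is the least degree, take the polynomials of degree less than $m$. In several variables, both the subspace and the point have to be constructed. We obtain them by showing that the graded algebra of a closed ball is a polynomial ring (Theorem~\ref{structure}). That step adapts the argument of Hironaka and Giraud on subalgebras stable under differential operators \cite{Hi,Gi}.

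It follows that Okutsu equivalent points have the same graded field, defect and maximal tame subextension (Theorem~\ref{tame}). We also obtain, for all $n$, the fundamental principle of \cite{PZ,KS}, the characterization of defectless elements in \cite{AK}, and the defect formula of \cite{Vaq2}. For instance, given finitely many closed discs in $\kb$, the least degree of an extension of $K$ meeting all of them divides the degree of every finite extension meeting all of them. For the language of balls in one variable, see \cite{APZ,NN}.

Finally, we remove the irreducibility hypothesis. Theorem~\ref{radical} parameterizes the Okutsu classes of zero-dimensional radical ideals, which for $n=1$ are the squarefree polynomials.

\section{Balls and their valuations}

\subsection{Notation}
Let $k$ be the residue field of $K$, and $p$ the characteristic exponent of $k$ (so $p=1$ in characteristic zero). Let $\qg=v(\kb^*)$, and let $\ob$ be the valuation ring of $\kb$. The word \emph{conjugate} refers to $\Aut(\kb/K)$, which preserves $v$.

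For a field $K\subset L\subset\kb$, let $\G_L\subset\G_{\kb}$ be the graded ring of $v$ on $L$, and denote by $H(c)$ the initial form of $c\in L$. This ring is a \emph{graded field}: its non-zero homogeneous elements are units. Graded modules over a graded field have homogeneous bases, and $[\G_L:\G_K]=e(L/K)f(L/K)\le[L:K]$. Every graded ring between $\G_K$ and $\G_{\kb}$ is integral over $\G_K$, hence a graded field.

Write $\deg(\theta)=[K(\theta):K]$ for $\theta\in\kb^n$. For $F\in\PP$, the set $Z(F)$ is a conjugacy class. If $\theta\in Z(F)$, the semivaluation and the defect of $F$ are
$$
v_F(f)=v(f(\theta)),\qquad d(F)=\deg(F)/[\G_{K(\theta)}:\G_K].
$$
We call $F$ \emph{defectless} if $d(F)=1$.

We allow the coordinates to carry weights. Fix $\lambda_1,\dots,\lambda_n\in\qg$ and put
$$
v(z)=\min\nolimits_i\{v(z_i)-\lambda_i\},\qquad z\in\kb^n.
$$
The Introduction describes the case where all $\lambda_i=0$. We define $u$ by the same formula as there. It satisfies $u(F,G)\ge\min\{u(F,E),u(E,G)\}$.

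A \emph{ball} is a set
$$
B=B(\theta,D)=\{z\in\kb^n\mid v(z-\theta)>D\},
$$
where $D$ is an initial segment of $\qg$, possibly empty or equal to $\qg$. The ball determines $D$, and any of its points serves as centre. Particular cases are the \emph{closed} and \emph{open} balls of radius $\delta\in\qg$:
$$
B_\delta(\theta)=\{z\mid v(z-\theta)\ge\delta\},\qquad B^\circ_\delta(\theta)=\{z\mid v(z-\theta)>\delta\}.
$$
If $B$ is not a single point, it is the union of the $B_\delta(\theta)$ with $\delta\notin D$.

The \emph{degree} of $B$ is the least degree of its points. The points of that degree are called \emph{minimal}. A polynomial is \emph{zero-free} on $B$ if it has no zeros in $B$. A vector space of polynomials is zero-free if all its non-zero elements are.

Let $K_B$ be the fixed field of the stabilizer of $B$ in the separable closure of $K$. Two conjugate balls which meet are equal. Hence $K_B\subset K(\beta)$ for all $\beta\in B$, the stabilizer of $B$ is $\Aut(\kb/K_B)$, and two conjugate points of $B$ are conjugate over $K_B$.

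\subsection{Zeros in a ball}
For $s\in\N^n$, let $\partial_s$ be the Hasse derivative, so that $f=\sum_s\partial_sf(\theta)(x-\theta)^s$. Consider the valuation on $\kb[x]$ given by
\begin{equation}\label{defmu}
\mu_{\theta,\delta}(f)=\min\nolimits_s\left\{v(\partial_sf(\theta))+\sum\nolimits_is_i(\delta+\lambda_i)\right\}.
\end{equation}
A substitution
\begin{equation}\label{subst}
x_i=\theta_i+\pi_iy_i,\qquad \pi_i\in\kb,\quad v(\pi_i)=\delta+\lambda_i,
\end{equation}
carries $B_\delta(\theta)$ to $\ob^n$ and $\mu=\mu_{\theta,\delta}$ to the Gauss valuation. Thus $\mu(f)$ is the least value of $f$ on $B_\delta(\theta)$, and $\mu$ depends only on this ball.

Let $H_\mu(f)$ be the initial form of $f$. The graded algebra of $\mu$ on $\kb[x]$ is the polynomial ring $\G_{\kb}[X]$ in the homogeneous elements $X_i=H_\mu(x_i-\theta_i)$. Each $\beta\in B_\delta(\theta)$ determines a homomorphism of graded $\G_{\kb}$-algebras
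$$
\ev_\beta\colon\G_{\kb}[X]\longrightarrow\G_{\kb},\qquad H_\mu(f)\longmapsto
\begin{cases}H(f(\beta)),&\mbox{if }v(f(\beta))=\mu(f),\\0,&\mbox{if }v(f(\beta))>\mu(f).\end{cases}
$$
It depends only on $B^\circ_\delta(\beta)$.

\begin{lemma}\label{zeros}
Let $f\in\kb[x]$ be non-zero, and let $\mu=\mu_{\theta,\delta}$.
\begin{enumerate}
\item $f$ is zero-free on $B_\delta(\theta)$ if and only if $H_\mu(f)\in\G_{\kb}$.
\item $f$ is zero-free on $B^\circ_\delta(\theta)$ if and only if $\mu(f)=v(f(\theta))$.
\item Suppose that $D\ne\emptyset$ has no maximum. Then $f$ is zero-free on $B(\theta,D)$ if and only if it is zero-free on $B_\rho(\theta)$ for some $\rho\in D$, if and only if $\mu_{\theta,\rho}(f)$ is constant for large $\rho\in D$.
\item If $f$ is zero-free on a ball $B$, then $H(f(\beta))$ is independent of $\beta\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $H_\mu(f)$ is constant, it equals $H(f(\beta))$ for all $\beta\in B_\delta(\theta)$. Otherwise, after (\ref{subst}) and scaling, $f\in\ob[y]$ has non-constant reduction. For a suitable $z\in\ob^n$, the same holds for $f(tz)\in\ob[t]$, which therefore has a root in $\ob$. This proves (1). It also proves (4), since two distinct points of $B$ lie in a closed ball contained in $B$.

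For (2) and (3) we may assume that $f$ is not constant. If $f(\theta)=0$, put $\epsilon=\infty$. Otherwise, let $\epsilon$ be the largest radius for which a term with $s\ne0$ attains the minimum in (\ref{defmu}). The function $\rho\mapsto\mu_{\theta,\rho}(f)$ is strictly increasing for $\rho\le\epsilon$, and equal to $v(f(\theta))$ for $\rho\ge\epsilon$. By (1), $\epsilon$ is the maximum of $v(z-\theta)$ over the zeros $z$ of $f$. Hence $f$ is zero-free on $B(\theta,D)$ if and only if $\epsilon\in D$. Both statements follow.
\end{proof}

We say that homogeneous elements $Y_1,\dots,Y_n\in\G_{\kb}[X]$ are \emph{triangular of degrees} $N_1,\dots,N_n\ge1$ if each $Y_i$ belongs to $\G_{\kb}[X_1,\dots,X_i]$ and is monic of degree $N_i$ in $X_i$. Equivalently, $Y_i$ has leading term $X_i^{N_i}$ for the lexicographic order with $X_1<\dots<X_n$. Leading terms will always refer to this order.

\begin{lemma}\label{bezout}
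Let $B=B_\delta(\theta)$ and $\mu=\mu_{\theta,\delta}$. Suppose that the initial forms of $\phi_1,\dots,\phi_n\in K_B[x]$ are triangular of degrees $N_1,\dots,N_n$. Let $Z$ be the set of common zeros of the $\phi_i$ in $B$.

Then $Z\ne\emptyset$, and $Z$ meets $B^\circ_\delta(\beta)$ for every $\beta\in B$ such that $\ev_\beta$ kills all $H_\mu(\phi_i)$. Moreover, if $\alpha$ runs over representatives of $Z$ modulo conjugation, then
$$
\sum\nolimits_\alpha\deg(\alpha)\le[K_B:K]\,N_1\cdots N_n.
$$
\end{lemma}

\begin{proof}
Apply (\ref{subst}), divide $\phi_i$ by $\pi_i^{N_i}$, and put $R=\ob[y]/(\phi_1,\dots,\phi_n)$. The reductions of the $\phi_i$ are triangular. Hence they form a regular sequence, and the special fibre of $R$ has length $N=N_1\cdots N_n$.

Let $R_1$ be the product of the local rings of $R$ at the points of the special fibre. Since $\ob$ is henselian and this fibre is finite, $R_1$ is finite over $\ob$ and $R=R_1\times R_2$, where $R_2$ has empty special fibre \cite[18.5.11]{EGA}. Since the reductions form a regular sequence, $R_1$ is flat over $\ob$ \cite[11.3.8]{EGA}. Thus $R_1$ is free of rank $N$, and each of its local factors is free and non-zero.

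The points of $Z$ are the $\ob$-homomorphisms $R\to\ob$, or equivalently $R_1\to\kb$. Each local factor provides at least one, and this proves the first two assertions.

The algebra $R_1\otimes\kb$ is the direct factor of $\kb[x]/(\phi_1,\dots,\phi_n)$ supported on $Z$. As $Z$ is stable under $\Aut(\kb/K_B)$, the quotient $\prod_\alpha K(\alpha)\otimes_{K_B}\kb$ of $\kb[x]/(\phi_1,\dots,\phi_n)$ is supported on $Z$ too. Hence its dimension is at most $N$.
\end{proof}

\subsection{Descent from $K_B$ to $K$}

\begin{lemma}\label{descent}
Let $B=B(\theta,D)$, and let $W\subset K_B[x]$ be a finite-dimensional $K$-subspace. There is a $K$-linear map $\tau\colon W\to K[x]$ such that $H_\mu(\tau(g))=H_\mu(g)$ for all $g\in W$ and all $\mu=\mu_{\theta,\delta}$ with $\delta\notin D$.
\end{lemma}

\begin{proof}
Let $M$ bound the total degrees of the elements of $W$. Let $a$ run over the conjugates of $\theta$ in $B$, and let $b,c$ run over the conjugates outside $B$. The value $\rho_b=v(a-b)\in D$ does not depend on $a$. Put
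$$
\ell_{a,b}=(x_i-b_i)/(a_i-b_i),
$$
where $i$ is the first index with $v(a_i-b_i)-\lambda_i=\rho_b$. Choose positive integers $m_b$, depending only on $\rho_b$, such that
$$
m_c>M+\sum\nolimits_{\rho_b>\rho_c}m_b\qquad\mbox{for all }c.
$$
The polynomial $h=\prod_{a,b}\ell_{a,b}^{m_b}$ is fixed by the stabilizer of $B$. After multiplying all $m_b$ by a power of the characteristic exponent of $K$, we have $h\in K_B[x]$. Define $\tau(g)=\Tr_{K_B/K}(hg)$.

Take $\delta\notin D$, $\mu=\mu_{\theta,\delta}$ and $g\ne0$. We have $\mu(\ell_{a,b}-1)\ge\min\{\delta,v(\theta-a)\}-\rho_b>0$, so that $H_\mu(hg)=H_\mu(g)$. The other terms of the trace are $\sigma(hg)$ with $\sigma(B)\ne B$. Their $\mu$-value is $\mu_{c,\delta}(hg)$, where $c=\sigma^{-1}(\theta)\notin B$. We must show that this exceeds $\mu(g)$.

Put $\eta=\delta-\rho_c>0$. Then $\mu_{c,\delta}(\ell_{a,c})=\eta$. For every $b$,
$$
\mu_{c,\delta}(\ell_{a,b})\ge\min\{\rho_b,\rho_c\}-\rho_b,
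$$
and the right-hand side is $0$ if $\rho_b\le\rho_c$, and greater than $-\eta$ otherwise. By the choice of the exponents, $\mu_{c,\delta}(h)>M\eta$. On the other hand,
$$
\mu_{c,\delta}(g)\ge\mu_{c,\rho_c}(g)=\mu_{\theta,\rho_c}(g)\ge\mu(g)-M\eta.
$$
The sum of these two inequalities is the required one.
\end{proof}

\section{Points of minimal degree in a ball}

\subsection{The graded algebra of a closed ball}
Fix $B=B_\delta(\theta)$ and $\mu=\mu_{\theta,\delta}$. Let $\G_\mu\subset\G_{\kb}[X]$ be the graded algebra of $\mu$ on $K[x]$. By Lemma~\ref{descent}, it contains $H_\mu(g)$ for all $g\in K_B[x]$.

Consider the graded field $\G^0_\mu=\G_\mu\cap\G_{\kb}$. Its non-zero homogeneous elements are the homogeneous units of $\G_\mu$.

\begin{theorem}\label{structure}
There are powers $q_1,\dots,q_n$ of $p$ such that the leading exponents of the non-zero homogeneous elements of $\G_\mu$ form the monoid $q_1\N\times\dots\times q_n\N$. Moreover, $\G_\mu$ is a polynomial ring
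$$
\G_\mu=\G^0_\mu[Y_1,\dots,Y_n],
$$
where $Y_1,\dots,Y_n$ are triangular of degrees $q_1,\dots,q_n$.
\end{theorem}

\begin{proof}
For $f\in K[x]$, the expansion at $\theta$ shows that $\partial_tH_\mu(f)$ is either zero or equal to $H_\mu(\partial_tf)$. Hence $\G_\mu$ is stable under the Hasse derivatives with respect to $X$.

Let $\Lambda$ be the monoid of leading exponents, and let $e_1,\dots,e_n$ be the standard basis of $\N^n$. The minimal polynomial of $\theta_i$, regarded in $K[x_i]$, shows that $\Lambda$ contains a non-zero multiple of $e_i$.

Let $Y\in\G_\mu$ be homogeneous, with leading term $cX^s$. Then $c=\partial_sY\in\G^0_\mu$. Suppose $s_i>0$, and let $q$ be the largest power of $p$ dividing $s_i$. Then $\binom{s_i}{q}\ne0$ in $k$, so that $\partial_{s-qe_i}Y$ has leading exponent $qe_i$. Thus there is a least power $q_i$ of $p$ with $q_ie_i\in\Lambda$, and it divides $s_i$ for all $s\in\Lambda$. This determines $\Lambda$.

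Since leading coefficients are units of $\G_\mu$, there is a homogeneous $Y_i\in\G_\mu$ with leading term $X_i^{q_i}$. For $Y$ as above, $Y-c\prod_iY_i^{s_i/q_i}$ is homogeneous, and it is zero or has a smaller leading exponent. By induction, $Y\in\G^0_\mu[Y_1,\dots,Y_n]$. Distinct monomials in the $Y_i$ have distinct leading exponents, so the $Y_i$ are algebraically independent over $\G_{\kb}$.
\end{proof}

Let $\Max(\G_\mu)$ be the set of ideals which are maximal among the proper homogeneous ideals. Every homogeneous element has a power which is a unit times an element of the degree-zero subring $\Delta_\mu$. Hence $\LL\mapsto\LL\cap\Delta_\mu$ identifies $\Max(\G_\mu)$ with the maximal spectrum of $\Delta_\mu$, which is the set used in \cite{MN}.

For $\beta\in B$, put $\LL_\beta=\G_\mu\cap\ker(\ev_\beta)$. We have
$$
\G^0_\mu\subset\ev_\beta(\G_\mu)\subset\G_{K(\beta)}.
$$
Thus $\G_\mu/\LL_\beta$ is a graded field, finite over $\G^0_\mu$, and $\LL_\beta\in\Max(\G_\mu)$.

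\begin{theorem}\label{closedopen}
Let $W=\{g\in K_B[x]\mid\deg_{x_i}(g)<q_i\mbox{ for all }i\}$.
\begin{enumerate}
\item $W$ is zero-free on $B$, and $\deg(B)=\dim_KW=[K_B:K]\,q_1\cdots q_n$.
\item The map $\beta\mapsto\LL_\beta$ sends $B$ onto $\Max(\G_\mu)$. We have $\LL_\beta=\LL_{\beta'}$ if and only if $B^\circ_\delta(\beta)$ and $B^\circ_\delta(\beta')$ are conjugate.
\item $\deg(B^\circ_\delta(\beta))=\deg(B)\,[\G_\mu/\LL_\beta:\G^0_\mu]$ for all $\beta\in B$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a non-zero $g\in W$, the element $H_\mu(g)\in\G_\mu$ has degree less than $q_i$ in each $X_i$. By Theorem~\ref{structure}, its leading exponent is zero. Thus $H_\mu(g)\in\G^0_\mu$ and $g$ is zero-free on $B$.

Let $m=\dim_KW$ and $\beta\in B$. Take $c_j\in K(\beta)$ whose initial forms are a basis of $\G_{K(\beta)}$ over $\G^0_\mu$. If $g_j\in W$ are not all zero, then $\sum_jg_j(\beta)c_j\ne0$, because the initial forms of the terms of least value cannot cancel. All these sums lie in $K(\beta)$. Therefore,
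\begin{equation}\label{lower}
\deg(\beta)\ge m\,[\G_{K(\beta)}:\G^0_\mu]\ge m\,[\G_\mu/\LL_\beta:\G^0_\mu].
\end{equation}
Lemma~\ref{bezout}, applied to lifts of $Y_1,\dots,Y_n$, gives a point of $B$ of degree at most $m$. This proves (1).

The ring $\G_{\kb}[X]$ is free over $\G_{\kb}[Y_1,\dots,Y_n]$, hence over $\G_\mu$. Thus any $\LL\in\Max(\G_\mu)$ generates a proper homogeneous ideal of $\G_{\kb}[X]$. This ring has units in every degree, so that ideal is generated in degree zero. By (\ref{subst}), the degree-zero subring is the polynomial ring in $y$ over the residue field of $\kb$. By the Nullstellensatz, some $\ev_\beta$ kills $\LL$, and then $\LL=\LL_\beta$.

Conjugate open balls in $B$ give the same ideal, because $v(f(\sigma(\beta)))=v(f(\beta))$ for $f\in K[x]$.

Now fix $\LL=\LL_\beta$ and put $r=[\G_\mu/\LL:\G^0_\mu]$. Adjoin the images of $Y_1,\dots,Y_n$ to $\G^0_\mu$ one after another. We get a tower of graded fields with relative degrees $r_1,\dots,r_n$, whose product is $r$. The successive minimal polynomials lift to homogeneous elements
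$$
\psi_i\in\LL\cap\G^0_\mu[Y_1,\dots,Y_i],
$$
monic of degree $r_i$ in $Y_i$. They are triangular of degrees $q_ir_i$. Take $\phi_i\in K[x]$ with $H_\mu(\phi_i)=\psi_i$, and let $Z$ be the set of their common zeros in $B$.

By Lemma~\ref{bezout}, $Z$ meets every ball $B^\circ_\delta(\beta')$ with $\LL_{\beta'}=\LL$, and the degrees of its conjugacy classes add up to at most $mr$. By (\ref{lower}), all points in these open balls have degree at least $mr$. Hence all points of $Z$ are conjugate and have degree $mr$. This proves (3) and completes the proof of (2).
\end{proof}

\subsection{Arbitrary balls}

\begin{theorem}\label{minimax}
The degree of any ball $B$ is the largest dimension of a $K$-subspace of $K[x]$ which is zero-free on $B$. Moreover, $\deg(B)/[K_B:K]$ is a power of $p$.
\end{theorem}

\begin{proof}
Write $B=B(\alpha,D)$ with $\alpha$ minimal. Evaluation at $\alpha$ embeds any zero-free subspace into $K(\alpha)$, so its dimension is at most $\deg(B)$.

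If $B=\{\alpha\}$, any linear complement of the maximal ideal of $\alpha$ attains this bound, and $K(\alpha)/K_B$ is purely inseparable.

Otherwise, $B$ is the union of the balls $B_\delta(\alpha)$ with $\delta\notin D$, all of degree $\deg(B)$. For all sufficiently small $\delta\notin D$, the ball $B_\delta(\alpha)$ contains the same conjugates of $\alpha$ as $B$, so it has the same stabilizer. Its tuple $(q_1,\dots,q_n)$ then has product $\deg(B)/[K_B:K]$, by Theorem~\ref{closedopen}. There are finitely many such tuples. Hence one of them occurs for a set $C$ of these radii which is coinitial in $\qg\setminus D$.

The space $W$ of Theorem~\ref{closedopen} is the same for all $\delta\in C$, so it is zero-free on $B$. By Lemmas~\ref{descent} and \ref{zeros}(1), the subspace $\tau(W)\subset K[x]$ is zero-free on $B$ and has dimension $\deg(B)$.
\end{proof}

Let $\G_B\subset\G_{\kb}$ be the graded ring generated by the elements $H(f(\beta))$, for $f\in K[x]$ zero-free on $B$. By Lemma~\ref{zeros}, it is independent of $\beta\in B$, and
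\begin{equation}\label{GB}
\G_{B_\delta(\theta)}=\G^0_\mu,\qquad \G_{B^\circ_\delta(\theta)}\simeq\G_\mu/\LL_\theta,\qquad \G_{B(\theta,D)}=\bigcup\nolimits_{\rho\in D}\G_{B_\rho(\theta)}.
\end{equation}
Here $\mu=\mu_{\theta,\delta}$, and $D$ is non-empty and has no maximum.

\begin{corollary}\label{graded}
For all $\beta\in B$ we have $\G_B\subset\G_{K(\beta)}$, with equality if $\beta$ is minimal.
\end{corollary}

\begin{proof}
The inclusion is clear. If $\beta$ is minimal, a zero-free subspace of dimension $\deg(B)$ maps onto $K(\beta)$.
\end{proof}

The set of all minimal points admits an explicit description.

\begin{proposition}\label{cell}
Let $\alpha$ be a minimal point of $B=B(\alpha,D)$. There are powers $q_1,\dots,q_n$ of $p$ such that the minimal points of $B$, up to conjugation, are in bijection with
$$
\prod\nolimits_{i=1}^n\{c\in K(\alpha)\mid v(c)>q_i(D+\lambda_i)\}.
$$
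\end{proposition}

\begin{proof}
If $B=\{\alpha\}$, both sets have one element. Otherwise, take $q_i$, $C$ and $W$ as in the proof of Theorem~\ref{minimax}. For a minimal $\beta\in B$, evaluation $W\to K(\beta)$ is bijective. Hence there is a unique $\phi^\beta_i\in x_i^{q_i}+W$ vanishing at $\beta$, and it is the same for conjugate points of $B$. We claim that $\beta\mapsto(\phi_i^\beta(\alpha))_i$ gives the bijection.

Take $\delta\in C$ with $\beta\in B_\delta(\alpha)$, and put $\mu=\mu_{\alpha,\delta}$. The form $H_\mu(\phi^\beta_i)$ is not constant, so by Theorem~\ref{structure} its leading term can only be $X_i^{q_i}$. Hence
$$
v(\phi_i^\beta(\alpha))\ge\mu(\phi_i^\beta)=q_i(\delta+\lambda_i).
$$
By Lemma~\ref{bezout}, all common zeros of the $\phi_i^\beta$ in $B_\delta(\alpha)$ are conjugate. Letting $\delta$ vary, the same holds in $B$. Also, $\phi^\beta_i-\phi^\alpha_i\in W$ is determined by its value $\phi_i^\beta(\alpha)$ at $\alpha$. Thus the map is well defined and injective.

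Given $(c_i)$ in the product, write $c_i=g_i(\alpha)$ with $g_i\in W$. Choose $\delta\in C$ with $v(c_i)\ge q_i(\delta+\lambda_i)$ for all $i$. For $\mu=\mu_{\alpha,\delta}$, the initial forms of $\phi^\alpha_i+g_i$ and $\phi^\alpha_i$ differ by a constant. By Lemma~\ref{bezout}, the polynomials $\phi^\alpha_i+g_i$ have a common zero $\beta\in B$ of degree at most $\deg(B)$. This point is minimal, and $\phi_i^\beta(\alpha)=c_i$.
\end{proof}

\section{Types}

\subsection{The tree of ball valuations}
For $F\in\PP$, let $\mu_{F,\delta}$ be the restriction of $\mu_{\theta,\delta}$ to $K[x]$. By (\ref{defmu}), it is independent of $\theta\in Z(F)$. Let $\V$ be the set of all these valuations. We compare valuations and semivaluations on $K[x]$ pointwise.

\begin{lemma}\label{tree}
We have $\mu_{F,\delta}\le v_G$ if and only if $\delta\le u(F,G)$, and then $\mu_{F,\delta}=\mu_{G,\delta}$. The map $\delta\mapsto\mu_{G,\delta}$ is an order isomorphism from $\qg$ onto $\{\mu\in\V\mid\mu\le v_G\}$.
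\end{lemma}

\begin{proof}
Take $\theta\in Z(F)$ and $\omega\in Z(G)$ with $v(\theta-\omega)=u(F,G)=:\rho$. If $\delta\le\rho$, then $B_\delta(\theta)=B_\delta(\omega)$, so $\mu_{F,\delta}=\mu_{G,\delta}\le v_G$.

Suppose $\delta>\rho$, and put $\nu=\mu_{\theta,\rho}$. The balls $B^\circ_\rho(\theta)$ and $B^\circ_\rho(\omega)$ are not conjugate. By Theorem~\ref{closedopen}(2), there is $f\in K[x]$ with $H_\nu(f)\in\LL_\theta\setminus\LL_\omega$. Since $H_\nu(f)$ has no constant term at $\theta$, we get $\mu_{F,\delta}(f)>\nu(f)=v_G(f)$.

Finally, $\mu_{G,\delta}(f)$ is non-decreasing in $\delta$, and strictly increasing if $0\ne f\in G$.
\end{proof}

The \emph{degree} of $\mu\in\V$ is the largest dimension of a subspace of $K[x]$ whose non-zero elements have invertible initial forms in $\G_\mu$. By Theorem~\ref{minimax}, $\deg(\mu_{F,\delta})=\deg(B_\delta(\theta))$ for $\theta\in Z(F)$.

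\subsection{Types and their representatives}

\begin{definition}
An \emph{ordinary type} is a pair $\ty=(\mu,\LL)$ with $\mu\in\V$ and $\LL\in\Max(\G_\mu)$. A non-zero $f\in K[x]$ is \emph{$\ty$-stable} if $H_\mu(f)\notin\LL$. We write $\ty\mid F$ if $\mu\le v_F$ and the non-zero $f$ with $\mu(f)=v_F(f)$ are exactly the $\ty$-stable ones.

A \emph{limit type} is a non-empty, totally ordered, downward closed subset $\ty=\A$ of $\V$ without a maximum. A non-zero $f\in K[x]$ is \emph{$\ty$-stable} if $\mu(f)$ is constant for large $\mu\in\A$. We write $\ty\mid F$ if $\mu\le v_F$ for all $\mu\in\A$.
\end{definition}

\begin{definition}
The \emph{degree} of a type $\ty$ is the supremum of the dimensions of the subspaces of $K[x]$ whose non-zero elements are $\ty$-stable. Its set of \emph{representatives} is
$$
\Rep(\ty)=\{F\in\PP\ :\ \ty\mid F,\ \deg(F)=\deg(\ty)\}.
$$
The type is \emph{strong} if $\deg(\mu)<\deg(\ty)<\infty$ for every valuation $\mu$ occurring in it.
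\end{definition}

A ball $B=B(\theta,D)$ with $D\ne\emptyset$ and $\theta\in Z(F)$ determines the type
$$
\ty(B)=\begin{cases}(\mu_{F,\delta},\LL_\theta),&\mbox{if $D$ has a maximum $\delta$},\\
\{\mu_{F,\delta}\mid\delta\in D\},&\mbox{otherwise}.\end{cases}
$$
It does not change if we take another centre or a conjugate ball.

\begin{theorem}\label{types}
The map $B\mapsto\ty(B)$ induces a bijection between the conjugacy classes of balls different from $\kb^n$ and the types of finite degree. For $\ty=\ty(B)$:
\begin{enumerate}
\item The $\ty$-stable polynomials are those which are zero-free on $B$.
\item $\ty\mid G$ if and only if $Z(G)$ meets $B$.
\item $\deg(\ty)=\deg(B)$. Hence $G\in\Rep(\ty)$ if and only if $Z(G)$ contains a minimal point of $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (1) is Lemma~\ref{zeros}(2),(3). Item (2) follows from Lemma~\ref{tree}, together with Theorem~\ref{closedopen}(2) in the ordinary case. Item (3) follows from (1), (2) and Theorem~\ref{minimax}.

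Suppose $\ty(B)=\ty(B')$. By (2), after conjugation the two balls have a common centre. By Lemma~\ref{tree}, they are equal.

Every ordinary type comes from an open ball, by Theorem~\ref{closedopen}(2). Let $\A$ be a limit type of finite degree. Each $K[x_i]$ contains a non-zero unstable polynomial $f_i$. Take $\mu\in\A$, attached to a closed ball $B$. A polynomial which is zero-free on $B$ takes the same value under all $\mu'\ge\mu$ in $\V$, by Lemmas~\ref{tree} and \ref{zeros}. Hence each $f_i$ has a zero in $B$. Since $B$ is a product of discs, it contains a common zero of $f_1,\dots,f_n$.

Thus every $\mu\in\A$ satisfies $\mu\le v_F$ for one of the finitely many $F\in\PP$ containing $f_1,\dots,f_n$. As $\A$ is totally ordered, one $F$ serves for all $\mu$. By Lemma~\ref{tree}, $\A=\{\mu_{F,\delta}\mid\delta\in D\}$ for an initial segment $D$ without a maximum.
\end{proof}

\noindent{\bf Remark.} For $n\ge2$, one cannot replace $\V$ with the set of all valuations whose residue field has transcendence degree $n$ over $k$. Take $K=\mathbb R(\!(t)\!)$ and $\phi=x_1^2+x_2^2+t^3$. Augment the Gauss valuation on $K(x_1)[x_2]$ by assigning the value $4$ to $\phi$, and let $\mu$ be the restriction to $K[x_1,x_2]$. No $F$ of degree one satisfies $\mu\le v_F$, because a non-zero sum of squares in $K$ has even value. The points
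$$
\big(\sqrt{-t^3},\,0\big),\qquad\big((t-t^2)/2,\ \sqrt{-1}\,(t+t^2)/2\big)
$$
are zeros of $\phi$ of degree two, and both determine the maximal homogeneous ideal generated by $H_\mu(x_1),H_\mu(x_2),H_\mu(\phi)$. The first generates a ramified extension and the second an unramified one. So the analogue of Corollary~\ref{graded} fails.

\section{Defectless points and inductive valuations}

\subsection{The chain of balls around a point}
Let $F\in\PP$ have degree greater than one, and fix $\theta\in Z(F)$. Let
$$
1=m_0<m_1<\dots<m_r<m_{r+1}=\deg(F)
$$
be the degrees of the balls containing $\theta$. Two nested balls of the same degree share a minimal point. By Corollary~\ref{graded}, all balls $B\ni\theta$ of degree $m_i$ have the same graded field $\G_i:=\G_B$. In particular, $\G_0=\G_K$ and $\G_{r+1}=\G_{K(\theta)}$.

For $0\le i\le r$, put
$$
D_i=\{\delta\in\qg\mid\deg(B_\delta(\theta))\le m_i\},\qquad B^{(i)}=B(\theta,D_i).
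$$
The segment $D_i$ is generated by the values $v(\theta-\beta)$ with $\deg(\beta)\le m_i$. For large $\delta\in D_i$, the ball $B_\delta(\theta)$ has degree $m_i$. Also, $B^{(i)}$ is the largest ball around $\theta$ of degree greater than $m_i$, so it has degree $m_{i+1}$.

\begin{theorem}\label{chain}
Let $0\le i\le r$.
\begin{enumerate}
\item If $D_i$ has a maximum, then $m_{i+1}/m_i=[\G_{i+1}:\G_i]$.
\item Otherwise, $\G_{i+1}=\G_i$ and $m_{i+1}/m_i$ is a power of $p$.
\end{enumerate}
Consequently, $d(F)$ is the product of the quotients $m_{i+1}/m_i$ in case (2), and $F$ is defectless if and only if every $D_i$ has a maximum.
\end{theorem}

\begin{proof}
If $\delta=\max(D_i)$, then $B^{(i)}=B^\circ_\delta(\theta)$, and (1) follows from Theorem~\ref{closedopen}(3) and (\ref{GB}).

If $D_i$ has no maximum, (\ref{GB}) gives $\G_{i+1}=\G_i$. For large $\delta\in D_i$, the balls $B_\delta(\theta)$ and $B^{(i)}$ contain the same conjugates of $\theta$, so they have the same stabilizer. By Theorem~\ref{minimax}, the quotient of their degrees is a power of $p$. The last assertion follows by multiplying over $i$.
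\end{proof}

\begin{corollary}
Let $\alpha,\beta$ lie in a ball $B$, with $\alpha$ minimal. Then the degree, ramification index, residual degree and defect of $K(\alpha)/K$ divide those of $K(\beta)/K$.
\end{corollary}

\begin{proof}
We may assume $\deg(\beta)>1$. In the chain of $\theta=\beta$ we have $\deg(\alpha)=m_i$ and $\G_{K(\alpha)}=\G_i$ for some $i$. Now apply Theorem~\ref{chain}.
\end{proof}

Any product of closed discs is a closed ball for suitable weights. This gives the statement on discs made in the Introduction.

\subsection{Inductive valuations}

\begin{definition}
Let $F$ be a representative of an ordinary type $(\mu,\LL)$, and write $\mu=\mu_{F,\delta}$. The valuations $\mu_{F,\delta'}$ with $\delta'>\delta$ are called \emph{augmentations} of $\mu$.

A valuation in $\V$ is \emph{inductive} if it is obtained from a valuation of degree one by finitely many augmentations.
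\end{definition}

For $\mu\in\V$, put $d(\mu)=\deg(\mu)/[\G^0_\mu:\G_K]$. By Corollary~\ref{graded}, this is the defect of any minimal point of a closed ball defining $\mu$.

\begin{theorem}\label{inductive}
All representatives of an ordinary type $(\mu,\LL)$ have defect $d(\mu)$. The valuation $\mu$ is inductive if and only if $d(\mu)=1$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{closedopen}(3), (\ref{GB}) and Corollary~\ref{graded}.

Let $\mu'=\mu_{F,\delta'}$ be an augmentation of $\mu=\mu_{F,\delta}$. A zero $\theta$ of $F$ is minimal in $B^\circ_\delta(\theta)$, hence in $B_{\delta'}(\theta)$. Thus $d(\mu')=d(F)=d(\mu)$. It follows that $d(\mu)=1$ for all inductive $\mu$.

Conversely, suppose $d(\mu)=1$ and $\deg(\mu)>1$. Write $\mu=\mu_{F,\delta}$ with $\deg(F)=\deg(\mu)$, so that $F$ is defectless. By Theorem~\ref{chain}, $D_r$ has a maximum $\rho$, and $\rho<\delta$. Since $F$ represents $\ty(B^{(r)})$, the valuation $\mu$ is an augmentation of $\mu_{F,\rho}$. The latter has smaller degree and $d(\mu_{F,\rho})=1$. We conclude by induction on the degree.
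\end{proof}

\section{Okutsu classes and the MacLane space}

\subsection{The parameterization of closed points}
For $F\in\PP$, let $D_F$ be the initial segment generated by the values $u(F,E)$ with $\deg(E)<\deg(F)$. For $\theta\in Z(F)$,
\begin{equation}\label{DF}
D_F=\{\delta\in\qg\mid\deg(B_\delta(\theta))<\deg(F)\}.
\end{equation}
By definition, $F\approx G$ means that $\deg(F)=\deg(G)$ and $u(F,G)>D_F$. The points of degree one form a single class. Let $\PP_{>1}$ be the set of the remaining points.

\begin{theorem}\label{main}
Let the \emph{MacLane space} $\M$ be the set of strong types. Then $\approx$ is an equivalence relation, and
$$
\M\longrightarrow\PP_{>1}/\!\approx,\qquad\ty\longmapsto\Rep(\ty),
$$
is a bijection. Its inverse sends the class of $F$ to $\ty_F=\ty(B(\theta,D_F))$, where $\theta\in Z(F)$. Moreover:
\begin{enumerate}
\item An ordinary type $(\mu,\LL)$ lies in $\M$ if and only if $\LL$ is not a rational point of $\G_\mu=\G^0_\mu[Y_1,\dots,Y_n]$, that is, $[\G_\mu/\LL:\G^0_\mu]>1$.
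\item The defectless points of $\PP_{>1}$ are exactly the representatives of the types $(\mu,\LL)\in\M$ with $\mu$ inductive.
\item For certain powers $q_i$ of $p$, the class of $F$ is in bijection with the product $\prod_i\{c\in K(\theta)\mid v(c)>q_i(D_F+\lambda_i)\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{types}, the strong types are the $\ty(B)$ such that $B=B(\theta,D)$ satisfies
\begin{equation}\label{strong}
D\ne\emptyset,\qquad\deg(B_\delta(\theta))<\deg(B)\ \mbox{ for all }\delta\in D.
\end{equation}

Let $F\in\PP_{>1}$. The point $\theta$ is minimal in $B(\theta,D_F)$, so this ball satisfies (\ref{strong}), by (\ref{DF}). By Theorem~\ref{types}, $\Rep(\ty_F)=\{G\mid F\approx G\}$.

Conversely, let $\ty=\ty(B)$ be strong. It has representatives, by Theorem~\ref{types}. Take any $F\in\Rep(\ty)$, and write $B=B(\theta,D)$ with $\theta\in Z(F)$. Condition (\ref{strong}) gives $\deg(F)>1$ and $D\subset D_F$. The minimality of $\theta$ gives $D_F\subset D$. Hence $\ty=\ty_F$.

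Thus the sets $\Rep(\ty)$, for $\ty\in\M$, are non-empty and pairwise disjoint, and they are the classes of $\approx$ in $\PP_{>1}$.

Item (1) follows from Theorem~\ref{closedopen}(3), and item (3) from Proposition~\ref{cell}. If $F$ is defectless, then $D_F=D_r$ has a maximum by Theorem~\ref{chain}, so $\ty_F$ is ordinary. Item (2) now follows from Theorem~\ref{inductive}.
\end{proof}

\noindent{\bf Remarks.} (1) Let us compare with \cite{MN,AGNR}, taking $n=1$ and $\lambda_1=0$. For distinct monic irreducible polynomials $F,G$, a sum over the roots of $F$ gives
$$
v(\Res(F,G))/\deg(G)=v_G(F)=\mu_{F,u(F,G)}(F).
$$
For fixed $F$, this is a strictly increasing function of $u(F,G)$. Hence $\approx$ is the relation defined there by resultants.

The set $\V$ consists of all residually transcendental extensions of $v$ \cite{APZ}. The ideals in $\Max(\G_\mu)$ are generated by the initial forms of the key polynomials $\phi$ for $\mu$, and the representatives of the corresponding type are the key polynomials $\mu$-equivalent to $\phi$. Our augmentations along $\phi$ fill the interval $(\mu,v_\phi)$, so they are those of MacLane \cite[Secs.~1 and 3]{MN}. Thus the defectless part of Theorem~\ref{main} is \cite[Thm.~5.14]{MN}. The degree of a limit type is the least degree of an unstable polynomial, so the strong limit types are the downward closures of the non-empty essential continuous families of \cite{AGNR}.

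\medskip

(2) Let $K=\mathbb F_p(a,b)(\!(t)\!)$, $n=2$ and $\lambda_1=\lambda_2=0$. For the Gauss valuation $\mu$ and $\LL=(X_1^p-a,X_2^p-b)$, the type $(\mu,\LL)$ is strong of degree $p^2$. Its class contains $(x_1^p-tx_1-a,\,x_2^p-tx_2-b)$, which defines a separable extension. It also contains $(x_1^p-a,\,x_2^p-b)$, which defines an extension without a primitive element.

\subsection{Invariants of a class}
Let $L\tame$ be the maximal tame subextension of a finite extension $L/K$. The next result extends \cite[Thm.~5.16]{MN}, where $n=1$ and both polynomials are separable and defectless.

\begin{theorem}\label{tame}
Let $F\approx G$, and take $\theta\in Z(F)$, $\omega\in Z(G)$ with $v(\theta-\omega)=u(F,G)$. Then
$$
\G_{K(\theta)}=\G_{K(\omega)},\qquad d(F)=d(G),\qquad K(\theta)\tame=K(\omega)\tame.
$$
\end{theorem}

\begin{proof}
Both points are minimal in $B=B(\theta,D_F)$, so the first two equalities follow from Corollary~\ref{graded}.

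Let $T=K(\theta)\tame$, and let $N/K$ be its Galois closure. Since $N/K$ is tame, its ramification group is trivial; that is, $\Gal(N/K)$ acts faithfully on $\G_N$. By Artin's lemma, applied to the fields of fractions, the subgroup acting trivially on $\G_T$ has order at most $[\G_N:\G_T]\le[N:T]$. Hence this subgroup is $\Gal(N/T)$.

By Lemma~\ref{zeros}(4), the stabilizer of $B$ acts trivially on $\G_B=\G_{K(\theta)}\supset\G_T$. Therefore it fixes $T$, and $T\subset K_B\subset K(\omega)$. The result follows by symmetry.
\end{proof}

If the dimension and the weights are allowed to vary, the graded field is the only invariant of a defectless extension which Okutsu equivalence always preserves.

\begin{proposition}
Let $L,L'\subset\kb$ be finite defectless extensions of $K$ with $\G_L=\G_{L'}$. For suitable $n$ and $\lambda_1,\dots,\lambda_n$, there are $F\approx G$ having zeros which generate $L$ and $L'$, respectively.
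\end{proposition}

\begin{proof}
Let $n=[L:K]=[L':K]$. Take $\theta_i\in L$ and $\omega_i\in L'$ such that the elements $H(\theta_i)=H(\omega_i)$ form a basis of $\G_L$ over $\G_K$, and put $\lambda_i=v(\theta_i)$. The coordinates of any point of $B^\circ_0(\theta)$ have these initial forms, so the point has degree at least $n$. Thus $L=K(\theta)$, $L'=K(\omega)$, and $\omega$ is closer to $\theta$ than any point of smaller degree.
\end{proof}

\subsection{Radical ideals}
A zero-dimensional radical ideal of $K[x]$ is the intersection of a finite set $S\subset\PP$. After Theorem~\ref{main}, it remains to treat the family $\mathbb S$ of finite sets with at least two elements.

For $F\in S$, let $D_{F,S}$ be the initial segment generated by $D_F$ and the values $u(F,G)$ with $G\in S\setminus\{F\}$. Write $S\approx S'$ if there is a bijection $F\mapsto F'$ from $S$ to $S'$ such that
$$
\deg(F')=\deg(F),\qquad u(F,F')>D_{F,S}\qquad\mbox{for all }F\in S.
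$$
The following notion is modelled on the genomic tree of a polynomial over a local field, due to Gu\`ardia and Nart \cite{GN}.

\begin{definition}
A \emph{MacLane set} is a finite set $T$ of at least two types of finite degree, such that:
\begin{enumerate}
\item No $F\in\PP$ is divisible by two members of $T$.
\item Each member of $T$ is strong, or is an ordinary type $(\mu,\LL)$ with $\mu\le v_E$ for some $E\in\PP$ divisible by another member of $T$.
\end{enumerate}
We denote by $\Rep(T)\subset\mathbb S$ the family of sets obtained by choosing one representative of each member of $T$.
\end{definition}

\begin{theorem}\label{radical}
The relation $\approx$ on $\mathbb S$ is an equivalence relation, and $T\mapsto\Rep(T)$ is a bijection from the MacLane sets onto $\mathbb S/\!\approx$.
\end{theorem}

\begin{proof}
For $S\in\mathbb S$, let $T_S$ consist of the types $\ty_{F,S}=\ty(B(\theta,D_{F,S}))$, with $F\in S$ and $\theta\in Z(F)$. Condition (1) holds, since $u(F,E)$ and $u(G,E)$ cannot both exceed $u(F,G)$. Condition (2) holds, since $D_{F,S}$ is equal to $D_F$ or has some $u(F,G)$ as its maximum. By Theorem~\ref{types}, $\Rep(T_S)=\{S'\mid S\approx S'\}$.

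Conversely, let $T$ be a MacLane set. The family $\Rep(T)$ is non-empty, and it suffices to show that $T=T_S$ for every $S\in\Rep(T)$. Let $F\in S$ represent $\ty=\ty(B(\theta,D))\in T$, with $\theta\in Z(F)$. The minimality of $\theta$ and condition (1) give $D_{F,S}\subset D$.

If $\ty$ is strong, then $D=D_F$. Otherwise, $\max(D)\le u(F,E)$ for some $E$ divisible by another $\ty'\in T$. Let $G\in S$ represent $\ty'$. Since $\ty'\nmid F$, we have $u(G,E)>u(G,F)$, and so $u(F,E)=u(F,G)$. In both cases $D=D_{F,S}$.
\end{proof}

For $n=1$ and $\lambda_1=0$, identify $S$ with the squarefree polynomial $f=\prod_{F\in S}F$. Membership in its class can then be tested without factoring the second polynomial.

\begin{proposition}
A monic $g\in K[x]$ with $\deg(g)=\deg(f)$ is squarefree and Okutsu equivalent to $f$ if and only if
$$
v_F(g)>\mu_{F,\delta}(f)\qquad\mbox{for all }F\in S,\ \delta\in D_{F,S}.
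$$
\end{proposition}

\begin{proof}
Suppose $f\approx g$, and take $\theta\in Z(F)$ and $\delta\in D_{F,S}$. The balls whose type lies in $T_S$ are disjoint and contain all roots of $f$ and $g$. By conjugation, each contains equally many roots of $f$ and of $g$, counted with multiplicity. On each of them, $\mu_{\theta,\delta}(x-z)=\min\{\delta,v(\theta-z)\}$ is a constant function of $z$. Hence $\mu_{F,\delta}(f)=\mu_{F,\delta}(g)$. This is less than $v_F(g)$, because $g$ has a root in $B^\circ_\delta(\theta)$.

Conversely, assume the inequalities, and write $g/f=1+\sum_{F\in S}a_F/F$ with $\deg(a_F)<\deg(F)$. We may ignore the terms with $a_F=0$. The polynomials $a_F$ and $f/F$ are zero-free on $B(\theta,D_{F,S})$. By Lemma~\ref{zeros}, for large $\delta\in D_{F,S}$,
\begin{equation}\label{partial}
\mu_{F,\delta}(a_F/F)=v_F(g)-\mu_{F,\delta}(f)>0.
\end{equation}
The conjugates of a ball around $\theta$ are disjoint and contain all roots of $F$. Hence such a ball contains fewer roots of $a_F$ than of $F$. It follows that $\mu_{F,\delta}(a_F/F)$ decreases as $\delta$ grows, so by (\ref{partial}) it is positive for all $\delta\in D_{F,S}$.

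For $G\in S\setminus\{F\}$, put $\rho=\min\{\delta,u(F,G)\}\in D_{G,S}$. Then $\mu_{F,\delta}\ge\mu_{F,\rho}=\mu_{G,\rho}$, with equality on $G$. Thus $\mu_{F,\delta}(a_G/G)>0$ as well.

Therefore $f$ and $g$ have the same initial form for every $\mu_{F,\delta}$ with $\delta\in D_{F,S}$. As $f$ is not $\ty_{F,S}$-stable, neither is $g$. By Theorem~\ref{types}, $g$ has an irreducible factor $F'$ with $\ty_{F,S}\mid F'$, and $\deg(F')\ge\deg(F)$. These factors are pairwise distinct. Comparing degrees, $g=\prod_{F\in S}F'$ and $\deg(F')=\deg(F)$ for all $F$. Hence $f\approx g$.
\end{proof}

\end{document}
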